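\documentclass[preprint,aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vs}{\bm\sigma}
\newcommand{\vl}{\bm\lambda}
\newcommand{\vv}{{\bf v}}
\newcommand{\vn}{{\bf n}}
\newcommand{\vk}{{\bf k}}
\newcommand{\vm}{{\bf m}}
\newcommand{\ve}{{\bf e}}

\begin{document}
\title{Active Tests of the Bell Inequality with Decaying Hyperons:\\
an Exact Local Model and a Fourth-Power Law for the Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decay angles in $\eta_c\to\Lambda\bar\Lambda$ cannot exclude all
local hidden variable theories, because no measurement setting is
chosen. Adjustable Stern-Gerlach magnets have been proposed as a
remedy. We ask how many events such an active experiment needs. The
answer is controlled by $g=|\mu|B'\tau/\hbar$, where $\mu$ is the
magnetic moment, $B'$ the rest-frame field and $\tau$ the lifetime,
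and by the mean decay asymmetry $\bar\alpha$. If
$\bar\alpha+4g\leqslant1$, we construct a local model that reproduces
the quantum predictions exactly, for any field configuration, readout
and number of settings. No sample is then large enough. For
$\Lambda\bar\Lambda$ at BES III energies this covers all fields up to
$5.4$ T. We also find the exact maximum of the CHSH expression for
unbiased outputs, which exceeds the local bound for $g\geqslant1.6$.
Finally, we show that an event-ready scheme evades the local model at
arbitrarily small $g$, using $O(g^{-4})$ pairs, and we prove that the
exponent 4 is optimal.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Einstein, Podolsky and Rosen asked whether quantum mechanics (QM) is
complete \cite{EPR}. Bell made the question experimental by showing
that every local hidden variable theory (LHVT) obeys inequalities
which QM violates \cite{Bell,CHSH}. For photons and electron spins the
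violation has been observed with the main loopholes closed
\cite{free}. There is no comparable result for weakly decaying
particles.

T\"ornqvist noticed that $\eta_c\to\Lambda\bar\Lambda$ produces a spin
singlet and that each decay $\Lambda\to p\pi^-$ acts as a polarimeter
\cite{Tornqvist}. Hao, Ke, Ding, Shen and Li \cite{Hao} simulated this
chain. They estimated that $10^9$ $J/\psi$ events separate QM from
T\"ornqvist's bound at 80\% C.L., and that a convincing test takes
$10^{11}$. BES III has since made the measurement \cite{BES}. Such a
test is passive, however. The recorded momenta can themselves serve as
hidden variables, so the data always have a local explanation
\cite{Kasday,Abel,nogo,Low}. Choosing analysis axes for the same
records does not help unless events are discarded \cite{Fucci}. Recent
work therefore aims at restricted classes of LHVT, with added
assumptions on the decay law or on noncontextuality
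\cite{Fucci,ACM,classicality}.

Hao et al.\ also proposed an active experiment, in which each hyperon
crosses a Stern-Gerlach magnet of adjustable orientation. The no-go
theorems above do not cover it, since the raw records now depend on
the settings. Ref.~\cite{Hao} lists the short lifetime among its
difficulties, but does not establish whether a violation is possible
or how many events it would take. We know of no later answer. The
closest results are the CHSH analysis of the bare decay polarimeter
\cite{Low} and the analysis of decay losses in Bell tests with neutral
mesons \cite{Bertlmann}. Stern-Gerlach measurements on long-lived
muons are considered in Ref.~\cite{muon}.

In this work we treat all such apparatuses at once. Let
$g=|\mu|B'\tau/\hbar$, where $B'$ bounds the field in the rest frame
of the hyperon, and let $\bar\alpha$ be the decay asymmetry averaged
over decay channels. We obtain three results.
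\begin{enumerate}
\item If $\bar\alpha+4g\leqslant1$, the full statistics of the active
experiment have an exact local model. This extends the collider no-go
theorem from passive to active settings, and it rules out the magnet
scheme of Ref.~\cite{Hao} at detector field strengths.
\item For unbiased outputs, the largest CHSH value at given $g$ is an
explicit integral, attained by the Stern-Gerlach coupling. It exceeds
2 for $g\geqslant1.6$. Hence the field threshold for a violation is
finite.
\item If each side may record a ready signal before its setting is
drawn, a violation is possible at any $g>0$. For small $g$, the least
number of pairs needed at significance level $p_0$ is of order
$g^{-4}\ln(1/p_0)$.
\end{enumerate}

Section II specifies the experiment and bounds its effect on the spin.
Section III builds the local model and derives the first two results.
Section IV presents the event-ready scheme, proves that its scaling is
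optimal, and lists what remains open.

\section{The Bell inequality with active settings}

Let the two sides choose settings $x,y$ and obtain records $i,j$. The
statistics are local if
\begin{equation}\label{local}
P(i,j|x,y)=\int d\lambda\,\rho(\lambda)\,P(i|x,\lambda)P(j|y,\lambda).
\end{equation}
Local statistics satisfy every Bell inequality, for example the CHSH
inequality $|E_{11}+E_{12}+E_{21}-E_{22}|\leqslant2$ for the
correlations $E_{xy}$ of outputs $\pm1$. All pairs are counted, and no
fair-sampling assumption is made. Sums over records stand for
integrals where appropriate, and $\hbar=1$.

We call everything on one side other than the hyperon spin the
\emph{apparatus}. It includes the centre-of-mass motion, the magnets,
and any auxiliary quantum systems and memory. Our assumptions are the
following.
\begin{enumerate}
\item The spins start in the singlet $\psi$, independently of the two
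apparatuses, whose joint state is separable. That state is a mixture
of pure product states. We add the label of the component to the
hidden variables and treat one component at a time.

\item Until the hyperon decays, its side evolves in proper time under
$H_0(t)+V(t)$. Here $H_0$ is arbitrary but does not act on the spin,
and $\|V(t)\|\leqslant\omega$. Both may depend on the local setting.
For a magnetic field, $V=-\mu\,\vs\cdot{\bf B}'$ and $\omega=|\mu|B'$.
We put $g=\omega\tau$.

\item The decay time has density $e^{-t/\tau}/\tau$. The decay selects
a channel, with asymmetry $0\leqslant\alpha\leqslant1$, and a
rest-frame direction $\vn$. Relative to the uniform distribution of
$\vn$, the decay has the usual weight
\begin{equation}
D_{\vn}=1+\alpha\,\vn\cdot\vs .
\end{equation}
The spins of the decay products are not observed.

\item After the decay, any quantum measurement may be made on the
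apparatus. It may depend on the setting, on $t$, on the channel and on
$\vn$.
\end{enumerate}
A channel whose direction is not used has $\alpha=0$. A smaller
$\alpha$ is obtained from a larger one by sometimes replacing $\vn$
with a random direction, so common upper bounds on the asymmetries may
be used for $\Lambda$ and $\bar\Lambda$. Finite resolution, losses and
coarse graining are further local processing and preserve
Eq.~(\ref{local}). We may thus assume that the final measurement is
complete.

Fix $t$ and the channel. The record $(\vn,j)$ is then described by the
positive operator, or effect,
\begin{equation}\label{effect}
M_{\vn j}=K_j^\dagger D_{\vn}K_j,\qquad
K_j=k_{0j}+\vk_j\cdot\vs,\qquad \sum_jK_j^\dagger K_j=1 .
\end{equation}
The $K_j$ may depend on $\vn$. The map $\sum_jK_j(\cdot)K_j^\dagger$
does not, because it is obtained by tracing out the apparatus. We
measure the disturbance of the spin by $\sum_j|\vk_j|^2$, and claim
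that
\begin{equation}\label{speed}
\sum_j|\vk_j|^2=1-\sum_j|k_{0j}|^2\leqslant
\delta(t)\equiv\sin^2\min(\omega t,\pi/2).
\end{equation}
This is a form of the quantum speed limit \cite{speed}. Let $W(t)$ be
the propagator of this side in the interaction picture of $H_0$, and
let $\Psi$ be the initial state. The curve $W^\dagger(t)\Psi$ moves on
the unit sphere with speed $\|V_I(t)\Psi\|\leqslant\omega$. Therefore
$|\langle\Psi|W|\Psi\rangle|\geqslant\cos\omega t$ for
$\omega t\leqslant\pi/2$. The probability that the spins in $W\Psi$
are still in the singlet is $\sum_j|k_{0j}|^2$, and it is at least
$|\langle\Psi|W|\Psi\rangle|^2$. This proves Eq.~(\ref{speed}).

Small disturbance does not make the different settings jointly
measurable. A rare outcome can have $K_j$ of rank one and so reveal
the spin exactly along the chosen axis. The argument used for passive
experiments therefore has to be replaced.

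\section{Our Method}

\subsection{A local model for general spin measurements}

Write the effects of an arbitrary spin measurement as
$M_j=w_j+\vv_j\cdot\vs$, where $|\vv_j|\leqslant w_j$, $\sum w_j=1$
and $\sum\vv_j=0$. With primes denoting the second side, the singlet
gives
\begin{equation}\label{singlet}
P(i,j)=w_iw_j'-\vv_i\cdot\vv_j' .
\end{equation}
For a unit vector $\vl$, define
\begin{equation}\label{XY}
X(\vl)=2\sum_j|\vv_j\cdot\vl|,\qquad
Y(\vl)=2\sum_{j:\,\vv_j\cdot\vl>0}|\vv_j| .
\end{equation}

\medskip\noindent{\bf Lemma 1.} \emph{Suppose that $X\leqslant X_0$ and
$Y\leqslant Y_0$ for all $\vl$ and all settings on both sides, with
$X_0+Y_0\leqslant2$. Then the statistics (\ref{singlet}) are local.}
\medskip

The cosine and hemisphere responses used below, and the exchange of
roles between the sides, come from Gisin and Gisin \cite{GG}, who
treated projective measurements with losses. The lemma extends their
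model to arbitrary effects.

\emph{Proof.} Increase the bounds so that $X_0=1-d$ and $Y_0=1+d$. Let
$\langle\cdot\rangle$ denote the uniform average over $\vl$, and put
$r=\sum_j|\vv_j|$. Then $\langle X\rangle=\langle Y\rangle=r$. Define
the distribution $\nu_j=(w_j-|\vv_j|)/(1-r)$. If $r=1$, choose any
distribution; in that case $d=0$ and $X=Y=1$ almost everywhere. With
$z_+=\max(z,0)$ and the step function $\Theta$, set
\begin{align}
f^{(1)}_j(\vl)&=4(\vv_j\cdot\vl)_++\nu_j[X_0-X(\vl)],\\
f^{(2)}_j(\vl)&=2|\vv_j|\Theta(\vv_j\cdot\vl)+\nu_j[Y_0-Y(\vl)].
\end{align}
These functions are nonnegative. Since $\sum\vv_j=0$, they sum to
$X_0$ and $Y_0$ respectively.

The odd part of $f^{(1)}_j$ is $2\vv_j\cdot\vl$, and its mean is
$w_j-d\nu_j$. The even part of $f^{(2)}_j$ is almost everywhere the
constant $w_j+d\nu_j$. Also $\langle\vl Y\rangle=\sum\vv_j/2=0$, so
$\langle\vl f^{(2)}_j\rangle=\vv_j/2$. It follows that
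\begin{equation}\label{cross}
\langle f^{(1)}_i(\vl)f^{(2)\prime}_j(-\vl)\rangle
=(w_i-d\nu_i)(w'_j+d\nu'_j)-\vv_i\cdot\vv'_j .
\end{equation}

The model has three branches, selected by shared randomness. With
probability $(1-d^2)/2$, the sides answer according to
$f^{(1)}(\vl)/X_0$ and $f^{(2)\prime}(-\vl)/Y_0$. With the same
probability they exchange roles. With probability $d^2$ they answer
independently according to $\nu$ and $\nu'$. By Eq.~(\ref{cross}), the
first two branches contribute
$w_iw_j'-d^2\nu_i\nu_j'-\vv_i\cdot\vv_j'$. Adding the third gives
Eq.~(\ref{singlet}). \hfill$\square$

\subsection{Bounds imposed by the lifetime}

We now estimate $X$ and $Y$ for the measurement (\ref{effect}) at a
fixed decay time and channel. The sums in Eq.~(\ref{XY}) then include
the average over $\vn$.

\medskip\noindent{\bf Lemma 2.} \emph{Let
$\sum_j|\vk_j|^2\leqslant\delta$. Then $X$ and $Y$ have upper bounds,
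depending only on $\delta$ and $\alpha$, whose sum is at most
$2\alpha+8\sqrt\delta$. If $\delta\leqslant1/2$ and $c=1-2\delta$,
then}
\begin{equation}\label{S}
X\leqslant2S(c,\alpha),\qquad
S(c,\alpha)=\int_0^1du\,\sqrt{1-c^2+\alpha^2c^2u^2}.
\end{equation}

\emph{Proof.} Always $X,Y\leqslant2$, which settles $\delta>1/2$.
Assume $0<\delta\leqslant1/2$; the case $\delta=0$ follows as a limit.
Put $s=\sqrt{1-c^2}\leqslant2\sqrt\delta$ and
$\beta=\sqrt{1-\alpha^2}$. To each effect attach
\[
q=\sqrt{w^2-|\vv|^2}=\sqrt{\det M}=\beta\,|\det K| .
\]
Write $\sum_jK_j^\dagger\sigma_aK_j=\zeta_a+\sum_bT_{ab}\sigma_b$. For
every unit vector $\ve$, Pauli algebra gives
\begin{align}
\ve\cdot T\ve&=\sum_j\bigl(|k_{0j}|^2+2|\ve\cdot\vk_j|^2-|\vk_j|^2\bigr)
\geqslant c,\nonumber\\
|\bm\zeta|&=\Bigl|2\sum_j\vk_j\times\vk_j^*\Bigr|\leqslant2\delta,
\label{facts}\\
\sum_j|\det K_j|&=\sum_j|k_{0j}^2-\vk_j\cdot\vk_j|\geqslant c .\nonumber
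\end{align}
The second line uses $\bm\zeta\cdot\vs=\sum_j[K_j,K_j^\dagger]$.

Take $\vl$ as the $z$ axis, put $u=n_z$, and let $\ve$ be the unit
vector along the transverse part of $\vn$. Let $[\,\cdot\,]_u$ denote
the sum over $j$, averaged over the azimuth of $\vn$. Since
$\sum_jw=1+\alpha\,\vn\cdot\bm\zeta$ and $\sum_j\vv=\alpha T^{\sf T}\vn$,
\begin{equation}\label{ring}
\begin{aligned}
{}[w]_u&=1+\alpha u\zeta_z, & [v_z]_u&=\alpha uT_{zz},\\
[\ve\cdot\vv]_u&\geqslant\alpha c\sqrt{1-u^2},\qquad & [q]_u&\geqslant\beta c .
\end{aligned}
\end{equation}

\emph{Bound on $X$.} Each effect obeys
$w^2\geqslant v_z^2+(\ve\cdot\vv)^2+q^2$. Average over the two circles
$u$ and $-u$, on which the mean of $[w]$ is 1. By the triangle
inequality in three dimensions, the mean of $[|v_z|]$ is at most
\[
\sqrt{1-\alpha^2c^2(1-u^2)-\beta^2c^2}=\sqrt{s^2+\alpha^2c^2u^2}.
\]
This proves Eq.~(\ref{S}). The integrand is convex in $u$, so
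\begin{equation}\label{Xb}
X\leqslant s+R,\qquad R\equiv\sqrt{s^2+\alpha^2c^2}=\sqrt{1-\beta^2c^2}.
\end{equation}

\emph{Bound on $Y$.} Apply the triangle inequality to
$w^2=|\vv|^2+q^2$. On the whole sphere it gives $r\leqslant R$. On one
circle it gives
\[
r_u\equiv[|\vv|]_u\leqslant\tilde R\equiv
\sqrt{(1+2\alpha\delta)^2-\beta^2c^2},
\]
where $\tilde R\geqslant R$ and
\[
\tilde R^2-\alpha^2c^2=4\delta(1+\alpha)[1-\delta(1-\alpha)]
\leqslant8\delta .
\]
For $u<0$, let $r_u^-$ be the part of $r_u$ contributed by effects
with $v_z<0$. Equation (\ref{ring}) gives
$-[v_z]_u\geqslant\alpha c|u|$. Two uses of the Cauchy-Schwarz
inequality yield
\begin{align*}
\alpha^2c^2u^2&\leqslant r_u^-\Bigl[\frac{v_z^2}{|\vv|}\Bigr]_u
\leqslant r_u^-\Bigl(r_u-\frac{[\ve\cdot\vv]_u^2}{r_u}\Bigr)\\
&\leqslant r_u^-\,\frac{\tilde R^2-\alpha^2c^2(1-u^2)}{\tilde R}
\leqslant r_u^-\,\frac{8\delta+\alpha^2c^2u^2}{R}.
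\end{align*}
Now $Y\leqslant2r-\int_{-1}^0r_u^-\,du$. With
$\chi=\alpha c/(2\sqrt\delta)$, this becomes
\begin{equation}\label{Yb}
Y\leqslant R\Bigl(1+\int_0^1\frac{du}{1+\chi^2u^2/2}\Bigr)
\leqslant R(1+m_\chi),\qquad
m_\chi\equiv\min\Bigl(1,\frac{\pi}{\sqrt2\,\chi}\Bigr).
\end{equation}

\emph{The sum.} Since $R\leqslant2\sqrt\delta\sqrt{1+\chi^2}$, the
bounds (\ref{Xb}) and (\ref{Yb}) add up to at most
$2\sqrt\delta\,[1+(2+m_\chi)\sqrt{1+\chi^2}]$. We claim that
\[
(2+m_\chi)\sqrt{1+\chi^2}\leqslant2\chi+3 .
\]
For $\chi\leqslant12/5$ this follows by squaring
$3\sqrt{1+\chi^2}\leqslant2\chi+3$. For $\chi\geqslant12/5$ we have
$\sqrt{1+\chi^2}\leqslant\chi+1/5$ and
$\sqrt{1+\chi^2}/\chi\leqslant13/12$, so the left side is less than
$2\chi+2.81$. The sum is therefore at most
$2\sqrt\delta\,(2\chi+4)=2\alpha c+8\sqrt\delta$. \hfill$\square$

\subsection{Field thresholds and results}

For the complete record, $X$ and $Y$ are averages over the decay time
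and channel of the quantities just estimated. By Eq.~(\ref{speed}), the
mean of $\sqrt{\delta(t)}$ is at most $\omega\tau=g$. Lemma 2 thus
supplies setting-independent bounds with
$X_0+Y_0\leqslant2\bar\alpha+8g$. Lemma 1 gives our first result.

\medskip\noindent{\bf Result 1.} \emph{Under the assumptions of Sec.~II,
if}
\begin{equation}\label{main}
\bar\alpha+4g\leqslant1,
\end{equation}
\emph{then the joint distribution of the complete records is exactly
local. This holds for every apparatus and every number of settings.}
\medskip

For the $\Lambda$ we use $|\mu|=0.613\,\mu_N$,
$\tau=2.62\times10^{-10}$ s, $\alpha\leqslant0.76$ and
$BR(\Lambda\to p\pi^-)=64\%$ \cite{PDG}. In $J/\psi$ decay its Lorentz
factor is $\gamma<1.4$. A laboratory magnetic field of strength at most
$B$ has $B'\leqslant\gamma B$, so
\begin{equation}
g=0.0077\,B'/{\rm T}\leqslant0.011\,B/{\rm T}.
\end{equation}
Table \ref{tab} gives the consequences. The BES III solenoid, for
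comparison, provides 1 T.

\begin{table}[htbp]
\caption{Ranges in which the active experiment has an exact local model.}
\begin{center}
\begin{tabular}{l|c|c|c}
\hline
decay directions used & $\bar\alpha$ at most & $g$ up to & $B$ up to\\
\hline
all channels & 0.76 & 0.06 & 5.4 T\\
charged channel only & 0.49 & 0.127 & 11 T\\
none (decay is only a tag, as in \cite{Hao}) & 0 & 0.25 & 22 T\\
\hline
\end{tabular}
\end{center}
\label{tab}
\end{table}

Two remarks widen the result. First, only the inhomogeneity of the
field matters. A uniform field ${\bf B}_0(t)$ rotates the spin, which
merely relabels $\vn$, so it can be included in the interaction
picture. The proof of Eq.~(\ref{speed}) uses only $\|V_I(t)\Psi\|$.
Hence $B'$ in Result 1 may be replaced by a bound on the rms value of
$|{\bf B}'-{\bf B}_0|$ over the freely moving wave packet. A gradient
of 100 T/m across a packet of 1 mm, for example, counts as about 0.1 T,
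however strong the magnet is.

Second, it does not help to place the magnets far away and keep only
the pairs that reach them. The exponential law has no memory, so the
surviving pairs satisfy the same assumptions with the same $g$.

We next show that a strong enough coupling does give a violation. Let
$\bar S$ be the average of $S(c(t),\alpha)$ over the decay time and
channel, where $c(t)=\cos\min(2\omega t,\pi/2)$. Call the outputs
$\pm1$ \emph{unbiased} if the corresponding spin observables are
traceless for each component of the initial mixture.

\medskip\noindent{\bf Result 2.} \emph{The largest CHSH value with
unbiased outputs is exactly $2\sqrt2\,\bar S^2$. It exceeds 2 for
$g\geqslant1.6$, whatever the decay asymmetries.}
\medskip

\emph{Proof.} An unbiased observable has the form ${\bf a}\cdot\vs$,
with $|{\bf a}|\leqslant\max X/2\leqslant\bar S$. Here we use
Eq.~(\ref{S}) for $\omega t\leqslant\pi/4$, and $X\leqslant2$
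afterwards. The CHSH value is then at most
$\bar S(|{\bf b}_1+{\bf b}_2|+|{\bf b}_1-{\bf b}_2|)\leqslant2\sqrt2\bar S^2$,
where ${\bf b}_1,{\bf b}_2$ are the vectors of the second side.

To attain this value, split the packet equally between two paths with
opposite fields along a unit vector ${\bf a}$, so that
$V=\pm\omega\,{\bf a}\cdot\vs$. Switch the fields off at
$\omega t=\pi/4$. The spin states $\pm{\bf a}$ leave the apparatus in
states $|e_\pm\rangle$ with overlap $c(t)$. Given $u=\vn\cdot{\bf a}$,
measure the sign of
\[
\Delta=(1+\alpha u)|e_+\rangle\langle e_+|-(1-\alpha u)|e_-\rangle\langle e_-| ,
\]
which is Helstrom's measurement \cite{Helstrom}. Its half trace norm is
$\sqrt{1-c^2+\alpha^2c^2u^2}$. In the resulting spin observable, the
transverse part vanishes in the azimuthal average. The trace vanishes
by the symmetry that exchanges the paths and reverses $u$. The
observable is therefore $\bar S\,{\bf a}\cdot\vs$, and the standard
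CHSH directions give $2\sqrt2\bar S^2$.

Finally $S\geqslant\sin\min(2\omega t,\pi/2)$. The average of the right
side increases with $g$, and gives
\begin{equation}
\bar S\geqslant\frac{2g+4g^2e^{-\pi/(4g)}}{1+4g^2}.
\end{equation}
At $g=1.6$ this is $0.8423$, above $2^{-1/4}=0.8409$.
\hfill$\square$\medskip

The threshold for violating any Bell inequality thus lies between
$(1-\bar\alpha)/4$ and $1.6$. For the $\Lambda$ from $\eta_c$ decay,
the upper value corresponds to a transverse field of about 160 T.

\section{Discussion and an event-ready proposal}

The local model of Sec.~III lets the whole record depend on the
setting. This freedom is reduced if part of the record is fixed first,
as in event-ready tests and tests of hidden nonlocality \cite{ready}.
Let each side operate independently of its setting up to a time of its
choice, obtaining a record $h$, and only then draw the setting. An LHVT
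must now respond in the form
\begin{equation}\label{seq}
P(h,j|x,\lambda)=P(h|\lambda)\,P(j|h,x,\lambda).
\end{equation}
Selecting events by $h$ then needs no fair-sampling assumption.

Let $N(g,p_0)$ be the least number of produced pairs for which some
such experiment has a test with two properties. It rejects locality
with probability at most $p_0$ under every LHVT of the form
(\ref{seq}), including those with memory of earlier trials. It rejects
locality with probability at least $1/2$ under QM.

\medskip\noindent{\bf Result 3.} \emph{Let $\alpha<1$ bound the
asymmetries of all channels. For $0<g\leqslant0.1$ and
$p_0\leqslant10^{-6}$,}
\begin{equation}\label{N}
\frac{(1-\alpha)^2}{3700}\,\frac{\ln(1/2p_0)}{g^4}\leqslant N(g,p_0)
\leqslant7\,\frac{\ln(1/p_0)}{g^4}.
\end{equation}

In contrast, waiting until both Stern-Gerlach measurements of Result 2
are complete retains only a fraction $e^{-\pi/(2g)}$ of the pairs.

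\subsection{The scheme}

Split each packet equally among four paths $l=1,\dots,4$, with
$V=\omega\,{\bf b}_l\cdot\vs$ on path $l$. The unit vectors ${\bf b}_l$
point to the vertices of a regular tetrahedron. The path states
\[
|0\rangle=\frac12\sum_l|l\rangle_{\rm path},\qquad
|a\rangle=\frac{\sqrt3}2\sum_l({\bf b}_l)_a|l\rangle_{\rm path}
\quad(a=1,2,3)
\]
are orthonormal. Switch the fields off at $\omega t=\pi/3$, and put
$\phi=\min(\omega t,\pi/3)$. A spin state $\varphi$ evolves into
\begin{equation}
\cos\phi\;\varphi\otimes|0\rangle
-\frac{i\sin\phi}{\sqrt3}\sum_{a=1}^3\sigma_a\varphi\otimes|a\rangle .
\end{equation}

After the decay, apply to the path state a filter that multiplies
$|0\rangle$ by $-i\tan\phi/\sqrt3$ and leaves the other three states
unchanged. This is allowed because $\tan\phi\leqslant\sqrt3$. Success
of the filter is the ready signal. The filter commutes with the decay
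weight, so we can compute its action first. It succeeds with
probability $\frac43\sin^2\phi$ and leaves, up to a phase,
\[
\frac12\sum_{a=0}^3\sigma_a\varphi\otimes|a\rangle,\qquad\sigma_0=1 .
\]
Identify the four path states with the Bell basis of two qubits. By the
teleportation identity \cite{teleport}, the first qubit is in the state
$\varphi$, while the second is maximally entangled with the hyperon
spin. The decay consequently has no effect on the first qubit.

Averaging over $t$, the probability of a ready signal is
\begin{equation}
\eta=\frac{4g}3\,\frac{2g-(\sqrt3/2-g)\,e^{-\pi/(3g)}}{1+4g^2}
\geqslant2.55\,g^2\qquad(g\leqslant0.1).
\end{equation}
With probability $\eta^2$ both sides are ready and hold an exact
singlet in their stored qubits. They then choose uniform CHSH settings.
The CHSH game is won with probability $Q=\cos^2(\pi/8)$ in QM and at
most $3/4$ in any LHVT.

We use the likelihood-ratio test of Refs.~\cite{stat}. Multiply
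together a factor $4Q/3$ for each win, $4(1-Q)$ for each loss, and 1
for each pair that is not ready. Under an LHVT each factor has
conditional mean at most 1. By Markov's inequality, the product reaches
$1/p_0$ with probability at most $p_0$.

Under QM, for $N$ produced pairs, the logarithm of the product has mean
at least $0.032N\eta^2$ and variance at most $0.057N\eta^2$. If
$N\eta^2\geqslant45\ln(1/p_0)$ and $p_0\leqslant10^{-6}$, the mean
exceeds $\ln(1/p_0)$ by at least one standard deviation. Cantelli's
inequality then gives rejection with probability at least $1/2$. Since
$45/2.55^2<6.93$, this proves the upper bound in Eq.~(\ref{N}).

\subsection{Optimality of the fourth power}

We show that all but a part of weight $O(g^2)$ of each side's
measurement can be simulated by one fixed measurement. Only the product
of the two remainders can then be nonlocal. Splitting off a local part
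in this way follows Ref.~\cite{EPR2}.

\emph{Labels.} Let $\xi$ consist of $h$, the decay time, the channel
and $\vn$. The integral $\int d\xi$ includes the decay law. Given $\xi$
and $x$, the rest of the record has effects $M_j=K_j^\dagger DK_j$,
with $D=D_{\vn}$ and $K_j=k_{0j}+Z_j$, $Z_j=\vk_j\cdot\vs$. There are
two cases.
\begin{enumerate}
\item[(a)] The decay precedes the setting, and we include its record
in $h$. The setting affects only the final measurement of the
apparatus. Thus $G_\xi\equiv\sum_jM_j$ is independent of $x$.

\item[(b)] The decay follows the setting. The map
$\sum_jK_j(\cdot)K_j^\dagger$ is independent of $\vn$, and
$F=\sum_jK_j^\dagger K_j$ is independent of $x$. We may replace $K_j$
by $UK_j$, with a spin rotation $U(h,x,t)$, if we relabel $\vn$
accordingly. Choose $U$ to maximize $\sum_j|k_{0j}|^2$. This does not
increase $\sum_j|\vk_j|^2$. Stationarity under infinitesimal rotations
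makes $\sum_jk_{0j}^*\vk_j$ real. We define $G_\xi=(DF+FD)/2$.
\end{enumerate}
Put $\delta_\xi=\sup_x\sum_j|\vk_j|^2$. For each fixed $t$, choosing
$x$ as a function of $h$ is itself an evolution allowed in Sec.~II.
Equation (\ref{speed}) therefore implies
\begin{equation}\label{cost}
\int d\xi\,\delta_\xi\leqslant
\int_0^\infty\frac{dt}\tau\,e^{-t/\tau}\omega^2t^2=2g^2 .
\end{equation}

\emph{A fixed measurement.} For a unit vector $\vm$ and Hermitian $A$,
define
\[
\Pi_{\vm}=D^{1/2}(1+\vm\cdot\vs)D^{1/2},\qquad
L_{\vm}(A)=\tfrac12\tr\bigl[D^{-1/2}AD^{-1/2}(1+3\vm\cdot\vs)\bigr].
\]
The uniform average over $\vm$ gives
$\langle L_{\vm}(A)\Pi_{\vm}\rangle=A$, and $L_{\vm}(D)=1$. Let
$\Gamma=(1+\alpha)/(1-\alpha)$. The map $A\mapsto D^{1/2}AD^{-1/2}$
preserves the trace and determinant, and multiplies the Hilbert-Schmidt
norm by at most $\sqrt\Gamma$.

Let $s_+\geqslant s_-$ be the singular values of $D^{1/2}K_jD^{-1/2}$.
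Their squares are the eigenvalues of $D^{-1/2}M_jD^{-1/2}$. Lower the
larger eigenvalue to $\min(s_+^2,2s_-^2)$, and call the corresponding
effect $\tilde M_j\leqslant M_j$. The eigenvalue ratio is now at most 2,
so $p_j(\vm)\equiv L_{\vm}(\tilde M_j)\geqslant0$. Moreover,
\begin{equation}\label{loss}
L_{\vm}(M_j)-p_j(\vm)\leqslant2(s_+^2-2s_-^2)_+
\leqslant4(s_+-s_-)^2\leqslant8(\Gamma+1)|\vk_j|^2 .
\end{equation}
The middle step is $(s_+-2s_-)^2\geqslant0$. The last step uses
$s_+^2+s_-^2\leqslant2|k_{0j}|^2+2\Gamma|\vk_j|^2$ and
$s_+s_-=|\det K_j|\geqslant|k_{0j}|^2-|\vk_j|^2$.

In case (b), put $O=\sum_jZ_j^\dagger Z_j$. The reality of
$\sum_jk_{0j}^*\vk_j$ gives
\[
\sum_jM_j-G_\xi=\sum_jZ_j^\dagger DZ_j-\tfrac12(DO+OD).
\]
The value of $L_{\vm}$ on the first term is at least
$-2\Gamma\delta_\xi$, because the lowest eigenvalue of $1+3\vm\cdot\vs$
is $-2$. The positive operator $O$ has half trace, and hence Pauli
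vector, of size at most $\delta_\xi$. So
$L_{\vm}\bigl((DO+OD)/2\bigr)\leqslant(1+3\sqrt\Gamma)\delta_\xi$.
Together with Eq.~(\ref{loss}), this gives in both cases
\begin{equation}
\sum_jp_j(\vm)\geqslant\ell_\xi(\vm)\equiv
\bigl(L_{\vm}(G_\xi)-C\delta_\xi\bigr)_+,\qquad
C=\frac{26}{1-\alpha}\geqslant13\Gamma+9 .
\end{equation}

The function $\ell_\xi$ does not depend on $x$. For each $\vm$, scale
the $p_j$ down so that they sum to $\ell_\xi(\vm)$, and use the scaled
functions to define
\[
J_j=\langle p_j(\vm)\Pi_{\vm}\rangle,\qquad R_j=M_j-J_j\geqslant0 .
\]
The effects $J_j$ arise by classical processing of the fixed,
subnormalized measurement $\ell_\xi(\vm)\Pi_{\vm}$, whose outcome
$(\xi,\vm)$ includes $h$. The total effect of each $h$ is independent
of $x$ for $M$ and for $J$, and hence also for $R$.

We have $\sum_jJ_j\geqslant G_\xi-C\delta_\xi D$. Also
$\tr(\sum_jM_j-G_\xi)$ vanishes in case (a), and vanishes after the
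average over $\vn$ in case (b). By Eq.~(\ref{cost}), the remainder has
total weight
\begin{equation}\label{eps}
\tfrac12\tr\int d\xi\sum_jR_j\leqslant\varepsilon\equiv\frac{52g^2}{1-\alpha}.
\end{equation}

\emph{The two sides together.} With $\psi$ now the singlet projector,
the quantum probabilities are
\[
P=\tr[\psi\,J\otimes M']+\tr[\psi\,R\otimes J']+\tr[\psi\,R\otimes R'] .
\]
Each of the first two terms is an unnormalized local model of the form
(\ref{seq}). Its hidden variable is the outcome of the fixed
measurement on one side. The other side answers by the quantum rule in
its conditional state.

In the third term replace $\psi$ by the larger operator
$\psi+(1-\psi)/3$. This is twice the separable Werner state of singlet
fraction $1/2$ \cite{Werner}, so that term also becomes local in the
sense of Eq.~(\ref{seq}). Since $(1-\psi)/3=(1+\vs\cdot\vs'/3)/4$,
Eq.~(\ref{eps}) shows that the added probability is at most
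$\kappa=4\varepsilon^2/3$. There is thus a normalized local model
$P_L$ such that, for all records and settings,
\begin{equation}
P\leqslant(1+\kappa)P_L,\qquad\kappa<\frac{3700\,g^4}{(1-\alpha)^2}.
\end{equation}

This holds in every trial, even if the apparatus is adjusted using
earlier results. A test on $N$ pairs that rejects with probability at
most $p_0$ under all LHVTs therefore rejects with probability at most
$e^{\kappa N}p_0$ under QM. Requiring this to reach $1/2$ gives the
lower bound in Eq.~(\ref{N}). \hfill$\square$

\subsection{Remaining difficulties}

For a $5\sigma$ test, the ideal scheme of Sec.~IV\,A needs at most about
$10^{10}$ pairs at 1 T, and about $10^6$ pairs at $g=0.1$, which is near
10 T. With the branching ratios used in Ref.~\cite{Hao}, these are
roughly $10^{15}$ and $10^{11}$ $J/\psi$ events. The following
limitations should be kept in mind.
\begin{enumerate}
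\item The constants are not optimal. We have not located the exact
threshold between $(1-\bar\alpha)/4$ and $1.6$. In Eq.~(\ref{N}) the
powers of $g$ agree, but for the $\Lambda$ the coefficients differ by
more than five orders of magnitude.

\item The schemes attaining Results 2 and 3 require coherent control of
the hyperon's path, and a measurement or storage of the path state
after the decay. They show what the assumptions permit. We do not claim
that present detectors can realize them. Result 1 and the lower bound
in Eq.~(\ref{N}) hold for less capable devices as well.

\item The assumptions exclude entanglement between the two orbital
motions and measurement of the daughter spins. The latter is a possible
way around our bounds, since entanglement can pass to the decay
products \cite{auto} and the proton is stable.

\item Result 1 concerns unrestricted LHVTs. It does not affect
measurements of entanglement within QM, or tests that add assumptions
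on the hidden variables \cite{BES,Fucci,ACM,classicality}.
\end{enumerate}

Within these assumptions, a larger $J/\psi$ sample cannot turn the
Stern-Gerlach experiment into a test of all LHVTs at detector field
strengths. Such a test needs either a much stronger spin coupling, or a
ready signal recorded before the settings together with a sample that
grows as $g^{-4}$.

\end{document}
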